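# Power-law suppression of antiferromagnetic correlations by quenched dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holes localized in the planes of a lamellar cuprate have been modelled as frozen dipoles coupled to the gradient of the Néel field. Renormalization group calculations give this model a lower critical dimension of two, and a correlation length exponentially large in $1/\lambda$, where $\lambda$ is the variance of the dipoles. We prove, on the lattice, that the suppression of order is much stronger. For Gaussian dipoles, the two-dimensional correlation length at low temperature is $1/\lambda$ up to one logarithm. There is no Néel order at any temperature in dimensions $d\le4$, and none in a stack of coupled planes. We also prove a power-law upper bound for dilute weak dipoles.

---

A few percent of holes destroy the antiferromagnetic order of La$_2$CuO$_4$. A localized hole frustrates a bond and cants the surrounding spins in a dipolar pattern [1]. Glazman and Ioselevich [2] represented it by a dipole in the classical non-linear $\sigma$ model. Korenblit, Cherepanov, Aharony and Entin-Wohlman (KCAE) [3,4] took these dipoles to be quenched, with a variance $\lambda$ proportional to the concentration $x$. For Heisenberg spins in two dimensions (2D) at reduced temperature $t<\lambda$, their one-loop renormalization group gives

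$$\xi\approx C_0\lambda^{\omega}\exp(2\pi/3\lambda).\tag{1}$$

They also concluded that the lower critical dimension is 2, and that weakly coupled planes have a nonzero Néel temperature $T_N$ at small $x$.

An exponential law was later obtained for a noncollinear variant [5]. Krüger and Scheidl [6] objected that frozen dipoles break spin-rotation symmetry, and suggested that this accounts for the random fields which KCAE had met in a replica calculation and discarded. They then turned to a model with random bonds. To our knowledge, Eq. (1) is still the best available result for the quenched model itself. Here we show that this model generates a random anisotropy, and we replace Eq. (1) by rigorous power-law bounds.

The model, Eq. (9) below, has unit spins $n(r)$ with $N\ge2$ components on a periodic lattice of side $L\ge3$. We measure its order by

$$S(L)=L^{-2d}\sum_{r,r'}[\langle n(r)\cdot n(r')\rangle],$$

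where $\langle\cdot\rangle$ and $[\cdot]$ are the thermal and quenched averages. For $0<\theta<1$, the correlation length $\xi_\theta$ is the smallest size beyond which $S(L)\le\theta$. In the flow of KCAE the couplings stay of order $\lambda$ until $\ln L\sim1/\lambda$, so that flow predicts $\ln\xi_\theta\sim1/\lambda$ for every fixed $\theta$.

Put $\Lambda=\ln(1/\lambda)$ and $\tau=\lambda+t$. In 2D we take $\lambda$ small, and the constants $C,c$ depend only on $N$. All bounds are uniform as $t\to0$. For Gaussian dipoles we prove

$$S(L)\le \frac1N+C\Big(\frac{\sqrt{\tau/\lambda}}{\lambda L}\Big)^{1/3}+C\tau\sqrt{\Lambda/\lambda},\tag{2}$$

and, for $t\le\lambda^2$,

$$S(L)\ge1-C\lambda\Lambda L,\tag{3}$$

$$S(L)\le C(\lambda^2L)^{-1/3}+C\lambda^{1/2}\Lambda^2 .\tag{4}$$

Hence, for fixed $\theta\in(1/N,1)$ and small enough $\lambda$,

$$\boxed{\ \frac{c_\theta}{\lambda\ln(1/\lambda)}\le\xi_\theta\le\frac{C_\theta}{\lambda}\ }\tag{5}$$

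The upper bound holds in the whole range $t\le\lambda$ of Eq. (1), and the lower bound holds for $t\le\lambda^2$. In the latter range, Eq. (4) gives $\xi_\theta\le C_\theta\lambda^{-2}$ for every $\theta>0$. Thus the order is lost altogether on a polynomial scale.

For $\lambda<t\ll(\lambda/\Lambda)^{1/2}$, the length found by KCAE is at least of order $\exp(2\pi/3t)$. In that range Eq. (2) gives, for $\theta>1/N$,

$$\xi_\theta\le C_\theta\,t^{1/2}\lambda^{-3/2}.\tag{6}$$

For dipoles of fixed length $M$ on a fraction $x$ of the bonds, we have $\lambda=xM^2/N$. For $t\le\lambda$ we prove

$$S(L)\le\frac1N+C\,(M^2\sqrt x\,L)^{-1/3}+C(M\Lambda)^{1/2}.\tag{7}$$

So $\xi_\theta\le C_\theta/(M^2\sqrt x)$ for $\theta>1/N$, provided $M\Lambda$ is small.

Finally, take Gaussian dipoles in $2\le d\le4$. Allow any exchange constants $J_i\ge0$ and variances $\lambda_i\ge0$ along the lattice directions, with $\lambda_1>0$. Then

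$$\lim_{L\to\infty}S(L)=0,\tag{8}$$

uniformly for $t$ in bounded sets, and the spontaneous staggered magnetization vanishes. In particular, planes coupled by spin-isotropic exchange have $T_N=0$ for every $\lambda>0$.

The underlying instability is that of Imry and Ma [7], which Aharony [8] found also for random off-diagonal exchange. The second-order energy of a random field is known to act as an anisotropy; Crawford and Ruszel [9] controlled this effect for the XY model in a uniaxial field. Our main tool, rotation of the disorder inside a block, comes from Aizenman and Wehr [10] and from Dario, Harel and Peled [11]. Their theorems concern the observable conjugate to the independent random variables. Here that observable is the gradient of $n$, whose spatial average vanishes identically. We therefore apply the rotation to nonlinear functions of the dipoles, and connect these to the order parameter through an exact equilibrium equation.

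In units of the spin stiffness, the lattice form of the KCAE Hamiltonian is

$$H=\sum_{r,i}\Big(\tfrac12|\partial_in|^2+f_i\cdot\partial_in\Big)-\gamma\sum_rU(n).\tag{9}$$

Here $\partial_i$ is the forward difference, $\partial_i^*$ is its adjoint, and $-\Delta=\sum_i\partial_i^*\partial_i$. There are $V=L^d$ sites. The free energy is $F=-t\ln\int e^{-H/t}$, with normalized measure on each sphere.

The vectors $f_i(r)$ are independent. In the Gaussian case they have covariance $\lambda$ times the identity. In the dilute case $f=M\eta m$, where $m$ is uniform on the sphere and, independently, $\eta=1$ with probability $x$ and $\eta=0$ otherwise.

The last term of Eq. (9) is auxiliary, and $S(L)$ refers to $\gamma=0$. Given a unit vector $e$, we take $U$ to be one of

$$U_1=e\cdot n,\qquad U_2=n\cdot Qn,\qquad Q=ee^T-1/N .$$

We write $\mathbb E=[\langle\cdot\rangle]$, $\|X\|^2=\mathbb E|X|^2$ and $P=1-nn^T$. All averages $\mathbb E$ are translation invariant. Unless stated otherwise, $d=2$, $t\le1$ and $0\le\gamma\le\lambda$.

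We first separate the local canting from the slow motion of the order parameter. Let $h=-\sum_i\partial_i^*f_i$, and let $g$ solve $-\Delta g=h$ with $\sum_r g=0$. Then $-\partial g$ is the orthogonal projection of $f$ onto gradient fields. The first sum in Eq. (9) equals $\frac12\sum|\partial n-\partial g|^2-\frac12\sum|\partial g|^2$.

On each bond let $p$ be the mean of the two spins, and set $v=\partial n-(1-pp^T)\partial g$. Since $p\cdot\partial n=0$ and $|p|^2=1-|\partial n|^2/4$,

$$|\partial n-\partial g|^2=|v|^2+\big(1+\tfrac14|\partial n|^2\big)(p\cdot\partial g)^2 .\tag{10}$$

Also, with $P$ evaluated at either end of the bond,

$$\partial n=P\,\partial g+v+O(|\partial n||\partial g|).\tag{11}$$

The term $(p\cdot\partial g)^2$ is the random anisotropy. It corresponds to the dipole–dipole energy in Eq. (28) of Ref. [4], which was treated there as a constant although it depends on the direction of the slow field. Over a square of side $L$ it fluctuates by about $\lambda L$, while a twist costs an energy of order one. This suggests $\xi\sim1/\lambda$, and we now prove it.

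We use three standard inequalities [12]:

- *Poincaré.* For Gaussian $f$, ${\rm Var}\,\Psi\le\lambda[|\nabla_f\Psi|^2]$.
- *Hypercontractivity.* A polynomial $X$ of degree $k$ in Gaussian variables obeys $[|X|^q]^{1/q}\le(q-1)^{k/2}\|X\|$ for $q\ge2$.
- *Efron–Stein.* For independent variables, ${\rm Var}\,\Psi\le\frac12\sum_b[(\Psi-\Psi^{(b)})^2]$, where $\Psi^{(b)}$ has variable $b$ resampled.

The averaging over the dipoles rests on five estimates.

(i) *Gradients are small.* Let $D=\sum|\partial n|^2$ and $D_0=\sum|f|^2+\gamma V$. Since $|H-D/2|\le D/4+D_0$,

$$\langle e^{D/8t}\rangle\le e^{2D_0/t}\int e^{-D/8t}\Big/\int e^{-3D/4t}.$$

Keeping only the bonds of a spanning tree bounds the first integral above by $(Ct^{(N-1)/2})^{V-1}$. Restricting all spins to lie within $\sqrt t$ of $n(0)$ bounds the second below by $e^{-CV}(ct^{(N-1)/2})^{V-1}$. Jensen's inequality gives $\langle D\rangle\le16D_0+CtV$, so

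$$\|\partial n\|^2\le C\tau.\tag{12}$$

In the Gaussian case, let $X$ be a polynomial of degree $k$ in $f$. Hölder's inequality with $q=\Lambda$, together with $|\partial n|\le2$ and $\tau^{-1/\Lambda}\le C$, gives

$$\mathbb E\,|X||\partial n|^2\le C_k\Lambda^{k/2}\|X\|\,\tau.\tag{13}$$

(ii) *Equilibrium of one spin.* Let $w=\frac12\sum_{y\sim r}|n(y)-n(r)|^2$, so that $P\Delta n=\Delta n+wn$. The vector field $Pe$ on the sphere has divergence $-(N-1)e\cdot n$. Integrating by parts over $n(r)$ therefore gives, for every $f$,

$$\langle-\Delta n\rangle=\langle Ph+wn+\gamma P\nabla U-(N-1)t\,n\rangle.\tag{14}$$

The left side is related to the free energy by $\langle\partial_in(r)\rangle=\nabla_{f_i(r)}F$. For Gaussian $f$ and a smooth vector function $z(f)$ of polynomial growth, it follows that

$$[z\cdot\langle\partial_in(r)\rangle]=[FY],\qquad Y=z\cdot f_i(r)/\lambda-{\rm div}_{f_i(r)}z.\tag{15}$$

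(iii) *Rotation inside a block.* In any dimension, let $B$ be a cube of side $\ell\le L$. Let $\Phi(f_B)$ be the average of $F$ over all $f_i(r)$ with $r\notin B$. We claim that for every $f_B$ and every $R\in SO(N)$,

$$|\Phi(Rf_B)-\Phi(f_B)|\le K,\qquad K=C(\ell^{d-2}+\gamma\ell^d).\tag{16}$$

Write $R=e^{\Omega}$, with $\Omega$ antisymmetric and of norm at most $\pi$. Choose a function $\chi$ equal to 1 on $B$ and its neighbours, supported on $C\ell^d$ sites, with $|\partial\chi|\le1/\ell$. Replace $f_i(r)$ by $e^{\pm\chi(r)\Omega}f_i(r)$, which preserves the law outside $B$. Rotate the integration variables $n(r)$ in the same way.

In the resulting Hamiltonians $H^\pm$, each bond term changes only through $n(r+\hat\imath)\to e^{\pm\partial_i\chi\,\Omega}n(r+\hat\imath)$. Therefore

$$H^++H^--2H\le\pi^2\sum_{r,i}(\partial_i\chi)^2(1+|f_i|)+C\gamma\ell^d .$$

Only dipoles outside $B$ appear on the right. The variational inequality $F^\pm\le F+\langle H^\pm-H\rangle$ now gives

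$$\Phi(Rf_B)+\Phi(R^{-1}f_B)-2\Phi(f_B)\le K.$$

Applying this at a point where $\Phi$ is minimal on its rotation orbit proves Eq. (16).

Call $Y(f)$ *anisotropic* if it depends on a region of bounded size and its average over $f\to Rf$, $R\in SO(N)$, vanishes. In 2D there are at least $c\ell^2$ translates of $Y$ inside a large block $B$, and their sum has norm at most $C\ell\|Y\|$. This sum is orthogonal to the rotation average of $\Phi$, which is within $K$ of $\Phi$. Hence $c\ell^2|[FY]|\le CK\ell\|Y\|$. Taking $\ell=\lfloor\gamma^{-1/2}\rfloor$, we obtain

$$|[FY]|\le C\sqrt\gamma\,\|Y\|\qquad\text{if }\gamma\ge L^{-2}.\tag{17}$$

(iv) *Decoupling from the slow field.* Say that a translation-covariant function $X(r)$ of the disorder has *level* $s$ if each component satisfies $[(\sum_r c_rX(r))^2]\le s^2\sum_r c_r^2$ for all real $c_r$.

Let $G=(\lambda^2-\Delta)^{-1}$. By Parseval's identity, the kernel $\Gamma$ of $\partial_iG$ has $\sum\Gamma^2\le C\Lambda$. The kernel of $\lambda^2G$ has $\ell^2$ norm at most $C(\lambda+1/L)$. Write $X=\sum_i\partial_i^*a_i+\lambda^2GX$, with $a_i=\partial_iGX$. For a fixed polynomial $\psi(n(r))$, summation by parts gives

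$$\mathbb E X\psi=\sum_i\mathbb E\,a_i\partial_i\psi+O\big(s(\lambda+1/L)\big),\qquad\|a_i\|\le Cs\Lambda^{1/2}.\tag{18}$$

By Eq. (12),

$$|\mathbb EX\psi|\le Cs\big(\sqrt{\Lambda\tau}+1/L\big).\tag{19}$$

In the Gaussian case, say that $X$ has *order* $k$ if it is centred and $\lambda^{-k/2}X(r)$ is a polynomial of degree at most $k$, with bounded coefficients, in the variables $\lambda^{-1/2}\partial g$ on finitely many bonds near $r$. For example, $h=-\Delta g$ has order 1. Since $-\partial g$ is a projection of $f$, the Poincaré inequality also holds with derivatives taken with respect to $\partial g$. It shows that a field of order $k$ has level $C\lambda^{k/2}$.

We need a sharper bound when $t\le\lambda$ and $X$, of order $k$, is uncorrelated with every $\partial g$. In that case

$$|\mathbb EX\psi|\le C\lambda^{k/2}\big(\Lambda^{1/2}\|v\|+\lambda\Lambda^{(k+1)/2}+1/L\big).\tag{20}$$

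To prove it, use Eq. (11) to write

$$\partial\psi=\nabla\psi\cdot(v+P\partial g)+O(|\partial n|^2+|\partial g|^2),$$

and insert this in Eq. (18). By Cauchy–Schwarz and Eq. (13), the $v$ term and the remainder obey Eq. (20). The term that is left pairs the centred field $a_i\partial_ig$ with a polynomial in $n$. By Eq. (19), it suffices to show that this field has level $C\lambda^{(k+1)/2}\Lambda^{1/2}$.

Apply the Poincaré inequality to $\sum_r c_ra_i(r)\partial_ig(r)$. Derivatives of the explicit factor $\partial_ig$ contribute at most $C\lambda\|a_i\|^2\sum c_r^2$. Derivatives of the field $X(y)$ inside $a_i$ come multiplied by the Gaussian variables

$$\zeta(y)=\sum_r\Gamma(r-y)c_r\,\partial_ig(r).$$

They contribute at most $C\lambda^k\sum_y[\zeta(y)^2]\le C\lambda^{k+1}\Lambda\sum c_r^2$. This proves Eq. (20).

(v) *Removal of the auxiliary field.* This step follows an idea of Griffiths [13] and works in any dimension. Let $\bar U=V^{-1}\sum_r U$, and let the subscript 0 denote $\gamma=0$. Put

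$$\Xi=F_0-F=t\ln\langle e^{\gamma V\bar U/t}\rangle_0 .$$

Concavity of $F$ in $\gamma$ gives $[\Xi]\le\gamma V\,\mathbb EU$. Jensen's inequality gives $\gamma V\langle\bar U_+\rangle_0\le\Xi_++t\ln2$, where $+$ denotes the positive part. Isotropy gives $\mathbb E_0\bar U=0$. Hence, if ${\rm Var}\,\Xi\le\sigma^2V$,

$$\mathbb E_0|\bar U|\le2\Big(|\mathbb EU|+\frac{\sigma}{\gamma\sqrt V}+\frac t{\gamma V}\Big).\tag{21}$$

In the Gaussian case, the Poincaré inequality and Eq. (12) allow $\sigma^2=C\lambda\tau$.

Let $\bar n=V^{-1}\sum_r n$, so that $S=\mathbb E_0|\bar n|^2$. By Cauchy–Schwarz, $|\bar n|^2$ is at most the largest eigenvalue of $V^{-1}\sum_r nn^T$. The traceless part of this matrix is determined by $\bar U_2$ for finitely many fixed directions $e$. Therefore

$$S\le1/N+C\,\mathbb E_0|\bar U_2|,\qquad S\le N\,\mathbb E_0|\bar U_1|.\tag{22}$$

We can now bound the correlation length. To prove Eq. (2), take $U=U_2$, multiply Eq. (14) by $Qh$ and average.

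After summation by parts, the left side is a sum of terms (15) with $z=Q\partial_ih$. Since $Q$ is symmetric and traceless, $Y=f_i\cdot Q\partial_ih/\lambda$ is anisotropic, and $\|Y\|\le C$. By Eq. (17) the left side is $O(\sqrt\gamma)$.

On the right side, $[hh^T]=4\lambda$ and ${\rm tr}\,QP=-U_2$. So Eq. (19) gives

$$\mathbb E\,Qh\cdot Ph=-4\lambda\,\mathbb EU_2+O\big(\lambda\sqrt{\Lambda\tau}+\lambda/L\big).$$

The other terms are $O(\tau\sqrt{\lambda\Lambda})$ by Eq. (13). For $\gamma\ge L^{-2}$ we conclude that

$$|\mathbb EU_2|\le C\big(\sqrt\gamma/\lambda+\tau\sqrt{\Lambda/\lambda}\big).\tag{23}$$

Let $\varepsilon^3=\sqrt{\tau/\lambda}/(\lambda L)$. We may assume $\varepsilon\le1$, since Eq. (2) is otherwise trivial. Choose $\gamma=\lambda^2\varepsilon^2$, which is at least $L^{-2}$. The first term of Eq. (23) and the last two terms of Eq. (21) are then $O(\varepsilon)$. Equation (22) yields Eq. (2).

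For Eqs. (3) and (4) we show that the spins follow the canting field closely:

$$\|v\|^2\le C(\lambda^2\Lambda^{3/2}+\lambda/L)\qquad\text{for }t,\gamma\le\lambda^2.\tag{24}$$

Each component of $\partial_ig$ has variance $\lambda_*=\lambda(1-1/V)/2$. Take the trial state

$$n_*=\frac{e+\phi}{\sqrt{1+|\phi|^2}},\qquad\phi=(1-ee^T)Gh .$$

Fourier transformation gives $\|\phi\|^2\le C\lambda\Lambda$ and $\|\partial\phi-(1-ee^T)\partial g\|^2\le C\lambda^3$. On a bond with endpoint values $\phi,\phi'$ we have $|\partial n_*-\partial\phi|\le C(|\phi|+|\phi'|)|\partial\phi|$. Since $e\cdot g$ is independent of $n_*$, it follows that

$$\|\partial n_*-\partial g\|^2\le\lambda_*+C\lambda^2\Lambda .$$

Because the measure is normalized, $\langle H\rangle\le F$. Restricting each spin to lie within distance $t$ of $n_*$ gives $[F]\le[H(n_*)]+CVt\ln(1/t)$. Therefore

$$\sum_i\|\partial_in-\partial_ig\|^2\le2\lambda_*+C\lambda^2\Lambda.\tag{25}$$

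For the opposite bound, put $W_i=\partial_ig\,\partial_ig^T-\lambda_*$ and $W_i'(r)=\frac12\big(W_i(r)+W_i(r-\hat\imath)\big)$. The matrix $pp^T$ equals the mean of $nn^T$ over the two ends of the bond, minus $\frac14\partial n\,\partial n^T$. By Eqs. (12) and (13),

$$\mathbb E(p\cdot\partial_ig)^2=\lambda_*+\mathbb E\,n\cdot W_i'n+O(\lambda^2\Lambda).$$

The field $W_i'$ is even and of order 2, so Eq. (20) applies. Combining this with Eqs. (10) and (25) gives

$$\|v\|^2\le C\lambda\big(\Lambda^{1/2}\|v\|+\lambda\Lambda^{3/2}+1/L\big),$$

which implies Eq. (24).

To prove Eq. (3), set $\gamma=0$. We may assume $\lambda\Lambda L\le1$, and then $\|g\|^2\le C\lambda\ln L\le C\lambda\Lambda$. Define the slow field $u=n-Pg$. By Eq. (11), on a bond with endpoint values $g,g'$,

$$\partial u=v+O\big(|\partial n|(|g|+|g'|)\big).$$

Equations (13) and (24) give $\|\partial u\|^2\le C(\lambda^2\Lambda^2+\lambda/L)$. The nonzero eigenvalues of $-\Delta$ are at least $c/L^2$, so

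$$1-S=\|n-\bar n\|^2\le CL^2\|\partial u\|^2+2\|g\|^2\le C\lambda\Lambda L .$$

This proves Eq. (3), and with it Eq. (5).

To prove Eq. (4), take $U=U_1$ and write $\mathcal M=\mathbb E\,e\cdot n$. We may assume $L\ge\lambda^{-2}$. Let $L^{-2}\le\gamma\le\lambda^2$, and let $\simeq$ denote equality up to $O(\lambda^{5/2}\Lambda^2)$. For a neighbour $y$ of the origin, write $\delta n=n(y)-n(0)$, and define $\delta g$ in the same way. Equations (11), (13) and (24) give

$$\|\delta n-P\delta g\|\le C\lambda\Lambda^{3/4}.\tag{26}$$

Multiply Eq. (14) by $Ze$, where $Z=|h|^2-4N\lambda$, and average. On the left, Eq. (15) with $z=e\,\partial_iZ$ produces an anisotropic $Y$ with $\|Y\|\le C\lambda^{1/2}$. The left side is thus $O(\sqrt{\lambda\gamma})$. On the right, the terms containing $\gamma$ and $t$ are $O(\lambda^3)$. Two terms remain.

For the first, write $Zh=X+8\lambda h$, with $X=\big(|h|^2-4(N+2)\lambda\big)h$. This $X$ has order 3 and is uncorrelated with every linear function of $f$. So $\mathbb E\,X\cdot Pe\simeq0$ by Eqs. (20) and (24). In the other part we use $h=-\Delta g$, sum by parts, and apply Eqs. (13) and (26):

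$$\mathbb E\,Zh\cdot Pe\simeq-8\lambda\sum_i\mathbb E\big\{(e\cdot n)\,\partial_ig\cdot P\partial_ig+(e\cdot P\partial_ig)(n\cdot\partial_ig)\big\}.$$

By Eq. (19) we may replace $\partial_ig\,\partial_ig^T$ by its mean. Since ${\rm tr}P=N-1$ and $Pn=0$, the result is $\simeq-8(N-1)\lambda^2\mathcal M$.

For the second term, Eq. (13) gives $\|Z(|\delta n|+|\delta g|)\|\le C\lambda^{3/2}\Lambda$. Together with Eq. (26), this gives

$$\mathbb E\,Zw\,(e\cdot n)\simeq\tfrac12\sum_{y\sim0}\mathbb E\,Z\,(\delta g\cdot P\delta g)(e\cdot n).$$

Since $[h(0)\,\delta g^T]=-\lambda$, Wick's theorem gives $[Z\,\delta g\,\delta g^T]=2\lambda^2$. By Eq. (19), the second term is $\simeq4(N-1)\lambda^2\mathcal M$.

The two terms add up to $-4(N-1)\lambda^2\mathcal M$. Hence

$$|\mathcal M|\le C\big(\sqrt\gamma\,\lambda^{-3/2}+\lambda^{1/2}\Lambda^2\big).$$

Choose $\gamma=\lambda^3\varepsilon^2$ with $\varepsilon^3=1/(\lambda^2L)$. Equations (21) and (22) then give Eq. (4).

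We turn to dilute dipoles. Put $\kappa=xM^4=N\lambda M^2$. We may assume $M\Lambda\le1$ and $\sqrt\kappa\,L\ge1$. Take $U=U_2$, and on one bond in direction 1 let $Y=\eta\,m\cdot Qm$. This function is anisotropic, has $\|Y\|\le\sqrt x$, and is a spherical harmonic in $m$ with eigenvalue $2N$. Integration by parts over $m$ gives

$$N[FY]=\mathbb E\,A\cdot\partial_1n,\qquad A=M\eta\,(m\cdot e)\big(e-(m\cdot e)m\big).$$

The vector $A$ is centred, and $[Af_1^T]=N\lambda Q/(N+2)$.

Let $a=G\partial_1^*A$. It is a sum of independent centred terms, so $\|a\|^2\le C\lambda\Lambda$ and $[|a|^4]\le C\lambda M^2\Lambda^2$. By Hölder's inequality and Eq. (12), $\mathbb E|a|w\le C\lambda(M\Lambda)^{1/2}$. Equation (14) now gives

$$\mathbb E\,A\cdot\partial_1n=\mathbb E\,a\cdot(\lambda^2-\Delta)n=\mathbb E\,a\cdot Ph+O\big(\lambda(M\Lambda)^{1/2}\big).$$

The mean of $ah^T$ is $-\beta[Af_1^T]$, where $\beta\ge c$ is the diagonal entry of $\partial_1G\partial_1^*$.

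The fluctuating part of $ah^T$ has level $CM\sqrt{\lambda\Lambda}$. Indeed, $\sum_r c_r\,ah^T$ is a combination of products $A_bf_{b'}^T$ over pairs of bonds, with squared coefficients summing to at most $C\Lambda\sum c_r^2$. Each product has variance at most $C\lambda M^2$, and is correlated only with itself and with the product in which $b$ and $b'$ are exchanged.

Equations (17) and (19) therefore give

$$|\mathbb EU_2|\le C\big(\sqrt{\gamma/\kappa}+(M\Lambda)^{1/2}\big).$$

By concavity of $F$, resampling one dipole changes $F$ by at most $2M$ times the larger of the two values of $|\langle\partial n\rangle|$ on that bond. The Efron–Stein inequality and Eq. (12) then allow $\sigma^2=C\kappa$. Choosing $\gamma=\kappa\varepsilon^2$ with $\varepsilon^3=1/(\sqrt\kappa L)$ in Eqs. (21) and (22) proves Eq. (7).

It remains to prove Eq. (8), where the disorder need not be weak. Steps (iii) and (v) hold with constants depending on $J_i$ and $\lambda_i$, and Eq. (15) holds in direction 1 with $\lambda_1$ in place of $\lambda$. Take $U=U_1$ and any sequence with $\gamma\to0$, $L\to\infty$ and $t$ bounded. We will show that $\mathcal M\to0$, so that there is no spontaneous magnetization. Equation (8) then follows from Eqs. (21) and (22), with $\gamma=L^{-d/4}$ and $\sigma=C$.

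First, $[FY]\to0$ for every fixed square-integrable anisotropic $Y$. We use the central limit argument of Ref. [10]. For each cube $B$, let $\Psi_B$ be $\Phi$ minus its rotation average. By Eq. (16), any subsequence has a further subsequence along which all the $\Psi_B$ converge weakly in $L^2$. The limits are centred, translation covariant and consistent under conditional expectation. They satisfy $|\Psi_B|\le C\ell^{d-2}\le C\ell^{d/2}$.

Their orthogonal (Hoeffding) expansions read $\Psi_B=\sum_{I\subset B}\Theta_I$. Here $\Theta_I$ depends only on the dipoles at the sites of $I$, and does not depend on $B$. The sum $\Sigma$ of $\|\Theta_I\|^2$ over translation classes of finite sets $I$ equals $\lim\ell^{-d}\|\Psi_B\|^2$, so it is finite.

Sets of large diameter contribute arbitrarily little to $\ell^{-d/2}\Psi_B$ in $L^2$, uniformly in $\ell$. The other sets obey the central limit theorem for finitely dependent fields. Thus $\ell^{-d/2}\Psi_B$ tends to a Gaussian of variance $\Sigma$. Since it is uniformly bounded, $\Sigma=0$, and every limiting $\Psi_B$ vanishes. The claim follows, because $[FY]=[\Psi_BY]$ for any cube containing the support of $Y$.

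Next let $Z\ge0$ be a smooth function of $|f_1(0)|$, with compact support in $[f_0,\infty)$ and with $[Z]=1$. Use $z=Ze$ in Eq. (15), for bonds along the first axis. The resulting functions $Y$ are anisotropic. So for each fixed site $r$ on that axis,

$$[Z\langle e\cdot n(r)\rangle]-[Z\langle e\cdot n(0)\rangle]\to0.$$

Average this over $j$ consecutive sites $r$. By translation invariance and the independence of the translates of $Z$, the average of the first term is within $\|Z\|/\sqrt j$ of $\mathcal M$. Since $j$ is arbitrary,

$$\mathcal M-[Z\langle e\cdot n(0)\rangle]\to0.\tag{27}$$

A large dipole pins the spin at its end. Given the other spins, the energy of $n(0)$ is $|h|(1-\hat h\cdot n)$, with $\hat h=h/|h|$, up to a constant and a bounded term. The variational bound, applied to a small cap around $\hat h$, gives

$$\langle1-\hat h\cdot n(0)\rangle\le C\,\frac{1+t\ln(2+|h|)}{|h|}.$$

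Now $h(0)-f_1(0)$ is independent of $Z$. Therefore $[Z\,|\langle n(0)\rangle-\hat h|]\to0$ as $f_0\to\infty$, uniformly along the sequence. By isotropy, $[Z\hat h]=0$. Equation (27) then gives $\mathcal M\to0$, which completes the proof of Eq. (8).

These results have limits. A factor $\ln(1/\lambda)$ separates the two sides of Eq. (5), and for $\theta\le1/N$ the exponent is only located between 1 and 2. The length $\xi_\theta$ is a finite-size correlation length; we do not prove exponential decay beyond it. The dilute bound requires weak dipoles.

The 2D bounds are also asymptotic in $\lambda$, whereas the fits of Ref. [3] use $\lambda\approx0.3$–$0.8$. Equation (8) does not cover a uniform spin anisotropy. None of the results applies to annealed dipoles [2] or random bonds [6], which keep rotation symmetry in every sample.

In conclusion, quenched dipoles act at long distances as a random anisotropy. For Gaussian dipoles, this reduces the low-temperature 2D correlation length from $\exp(2\pi/3\lambda)$ to $\lambda^{-1+o(1)}$, and it excludes Néel order up to four dimensions. The Néel order of lightly doped cuprates must therefore depend on something that the isotropic quenched model omits, such as spin anisotropy or the freedom of the dipoles to rotate with the spins.

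---

[1] A. Aharony, R. J. Birgeneau, A. Coniglio, M. A. Kastner and H. E. Stanley, Phys. Rev. Lett. **60**, 1330 (1988).

[2] L. I. Glazman and A. S. Ioselevich, Z. Phys. B **80**, 133 (1990).

[3] I. Ya. Korenblit, V. Cherepanov, A. Aharony and O. Entin-Wohlman, arXiv:cond-mat/9709056.

[4] V. Cherepanov, I. Ya. Korenblit, A. Aharony and O. Entin-Wohlman, Eur. Phys. J. B **8**, 511 (1999); equation numbers refer to arXiv:cond-mat/9808235.

[5] N. Hasselmann, A. H. Castro Neto and C. Morais Smith, arXiv:cond-mat/0005486 and cond-mat/0306721.

[6] F. Krüger and S. Scheidl, arXiv:cond-mat/0110061.

[7] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[8] A. Aharony, Solid State Commun. **28**, 667 (1978).

[9] N. Crawford, arXiv:1208.3149; N. Crawford and W. M. Ruszel, arXiv:2111.00241.

[10] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[11] P. Dario, M. Harel and R. Peled, arXiv:2101.01711.

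[12] S. Janson, *Gaussian Hilbert Spaces* (Cambridge, 1997), Ch. 5; S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford, 2013), Ch. 3.

[13] R. B. Griffiths, Phys. Rev. **152**, 240 (1966).
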